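\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\title[Factors of Fourier--Mukai Partners]{Beauville--Bogomolov Factors of Fourier--Mukai Partners: Three Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts and Nieper-Wi{\ss}kirchen asked whether derived equivalent projective manifolds with $c_1=0$ have derived equivalent Beauville--Bogomolov factors. We show that the answer for the symplectic factors is no. It fails for threefolds, and also for fivefolds with finite fundamental group. In both cases the factors are K3 surfaces which are not even rationally Hodge isometric. We also construct derived equivalent Calabi--Yau threefolds, both with fundamental group $\ZZ/2$, whose universal covers have different Hodge numbers. The main tool is a duality between involutions, obtained by making the quantum symmetry of an orbifold act geometrically.
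\end{abstract}

\maketitle

\section{Introduction}

In this paper we compare the Beauville--Bogomolov decompositions of two projective manifolds with $c_1=0$ and equivalent derived categories. We find that the derived category of the manifold does not determine those of its factors.

\subsection*{The Question}

A complex projective manifold $X$ with $c_1(X)=0$ in real cohomology has a finite \'etale cover
\[
A\times \prod_j Y_j\times\prod_k Z_k
\]
where $A$ is an abelian variety, the $Y_j$ are irreducible holomorphic symplectic, and the $Z_k$ are simply connected Calabi--Yau manifolds of dimension at least three \cite{Beauville}. The $Y_j$ and $Z_k$ are determined by $X$. Huybrechts and Nieper-Wi{\ss}kirchen \cite[Question~0.2]{HNW} asked whether an equivalence $D(X)\cong D(X')$ of bounded derived categories forces the symplectic factors of $X$ and $X'$ to be derived equivalent, up to reordering, and likewise for the Calabi--Yau factors.

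\subsection*{Quantum Symmetries}

Conformal field theory suggests where to look for a counterexample. The orbifold of a theory by an involution $g$ carries a new involution $g'$, the \emph{quantum symmetry}, and the orbifold by $g'$ is the original theory \cite{Vafa}. Given two theories with involutions, the diagonal orbifold of their product is unchanged if we replace each of them by its orbifold and each involution by the quantum symmetry. For a K3 model times a torus this is the Fricke duality of Persson--Volpato \cite{PV}.

If $g$ acts on a variety $Z$, the quantum symmetry is the tensor product with the sign character on the equivariant derived category. It is not usually an automorphism of any variety. Suppose, however, that the equivariant category can be identified with $D(Z')$ in such a way that the quantum symmetry \emph{is} an automorphism of $Z'$. The duality then relates quotients of two different products of varieties. We make this rigorous, and carry it out for a family of K3 surfaces.

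\subsection*{Statement of the Results}

Elliptic K3 surfaces with a section of order two form the ten-dimensional family studied by van Geemen--Sarti \cite{vGS}. Let $S$ be a very general member, and let $S'$ be the minimal resolution of its quotient by translation by that section. Write $T(S)$ for the transcendental lattice.

\begin{thm}\label{thm:threefold}
There is no Hodge isometry $T(S)_\QQ\cong T(S')_\QQ$, so the K3 surfaces $S$ and $S'$ are not derived equivalent. Nevertheless, for every elliptic curve $E$ there are a $2$-isogenous curve $E'$ and free involutions of $E\times S$ and $E'\times S'$ such that
\[
X=(E\times S)/(\ZZ/2)\qquad\text{and}\qquad X'=(E'\times S')/(\ZZ/2)
\]
are derived equivalent threefolds with trivial canonical bundle.
\end{thm}

One might blame this on the abelian factor. It is not the cause:

\begin{thm}\label{thm:fivefold}
There are derived equivalent projective fivefolds with trivial canonical bundle and finite fundamental group whose universal covers are $V\times S$ and $V\times S'$. Here $S$ and $S'$ are as above, and $V$ is a simply connected Calabi--Yau threefold.
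\end{thm}

An equivalence between twisted K3 surfaces induces a rational Hodge isometry of transcendental lattices \cite{HS}, so the factors in these examples remain inequivalent after any Brauer twists. Dimension three is the smallest possible, since equivalences between Enriques surfaces lift to their K3 covers \cite{BMquot}.

A fibre product version of the construction gives:

\begin{thm}\label{thm:CY}
There are derived equivalent projective threefolds $X$ and $X'$ with trivial canonical bundle and $\pi_1(X)\cong\pi_1(X')\cong\ZZ/2$, whose universal covers are Calabi--Yau threefolds with
\[
(h^{1,1},h^{2,1})=(24,12)\qquad\text{and}\qquad(h^{1,1},h^{2,1})=(25,13)
\]
respectively. These covers are not derived equivalent.
\end{thm}

Explicit equations are given in Section~\ref{sec:CY}.

\subsection*{Earlier Work}

Huybrechts and Nieper-Wi{\ss}kirchen proved that a Fourier--Mukai partner of an abelian variety, or of an irreducible symplectic variety, is of the same kind \cite{HNW}. They singled out the Hilbert schemes of an abelian surface and of its dual as a test case for their question. The symplectic factors there are generalized Kummer varieties, and Magni showed that these are equivalent under a coprimality condition \cite{Magni}; see also Yang \cite{Yang}. For recent positive results about the cohomology of Fourier--Mukai partners with holomorphic two-forms, see Leijnse \cite{Leijnse} and Abuaf \cite{Abuaf}.

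For the Calabi--Yau factors, a negative answer can already be extracted from the work of Hosono--Takagi \cite{HT}. They found a Calabi--Yau threefold with fundamental group $\ZZ/2$ and Euler number $-50$ which has a simply connected partner, so the two universal covers have different Euler numbers. That argument rests on the change of fundamental group. What is new in Theorem~\ref{thm:CY} is that the fundamental groups agree. Our main contribution is the answer for the symplectic factors.

Several ingredients come from elsewhere. The surfaces $S$ and $S'$, and the comparison of their transcendental lattices, are due to van Geemen--Sarti \cite{vGS}. The categorical form of the quantum symmetry is due to Elagin \cite{Elagin}, and Beckmann--Oberdieck \cite{BO} studied it for symplectic surfaces. The threefold $V$ is that of Gross--Popescu \cite{GPo}; its derived equivalence with its own Heisenberg quotient was proved by Bak \cite{Bak} and Schnell \cite{Schnell}. The fibre products in Theorem~\ref{thm:CY} are of the type introduced by Schoen \cite{Schoen}.

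\subsection*{Plan of the Paper}

Section~\ref{sec:theory} contains the general theory: we define dual involutions, show that they give equivalences between quotients of products, and discuss duals of abelian surface fibrations. Section~\ref{sec:K3} treats K3 factors and proves Theorems~\ref{thm:threefold} and~\ref{thm:fivefold}. Section~\ref{sec:CY} treats Calabi--Yau factors and proves Theorem~\ref{thm:CY}. In Section~\ref{sec:conj} we propose a weaker statement which is consistent with these examples.

\section{Dual Involutions}\label{sec:theory}

\subsection{Notation and Quoted Results}

We work over $\CC$. Put $G=\ZZ/2$ and let $\eps$ be its non-trivial character. If $G$ acts on $Z$ then $D^G(Z)$ is the bounded derived category of equivariant coherent sheaves. For a sheaf $\cP$ on $Z\times Z'$ which is flat over $Z'$, we write $\cP_y$ for its restriction to $Z\times\{y\}$. We write $\Phi_\cP$ for the Fourier--Mukai functor from $Z'$ to $Z$, so that $\Phi_\cP(\cO_y)=\cP_y$.

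We use the following results. All varieties in them are smooth and projective.

\begin{itemize}
\item[(A)] \cite[Theorem~1.1]{Br99}. Suppose that $\dim X=\dim X'$ and that $\omega_X$ is trivial. Let $\cQ$ be a sheaf on $X\times X'$, flat over $X'$. If $\Hom(\cQ_y,\cQ_y)=\CC$ for all $y$, and $\Ext^\bullet(\cQ_y,\cQ_w)=0$ for $y\neq w$, then $\Phi_\cQ$ is an equivalence.
\item[(B)] \cite[Corollary~5.23]{Huy}. If an autoequivalence of $D(Z')$ sends each $\cO_y$ to some $\cO_w$, then $y\mapsto w$ is an automorphism of $Z'$.
\item[(C)] \cite[Theorem~1.2]{BM}. Let $X\to\PP^1$ be a surjection with connected fibres, where $X$ is a polarized threefold with trivial canonical bundle. Let $\hat X$ be a three-dimensional irreducible component of the relative moduli space of stable sheaves on the fibres. Suppose that $\hat X$ is projective, dominates $\PP^1$, and carries a universal sheaf $\cP$. Then $\hat X$ is smooth and $\Phi_\cP$ is an equivalence.
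\item[(D)] \cite{Br02}. Birational threefolds with trivial canonical bundle are derived equivalent.
\end{itemize}
Recall also that a Fourier--Mukai partner of a variety with trivial canonical bundle has trivial canonical bundle \cite[Proposition~4.1]{Huy}.

\subsection{The Definition and a Criterion}

Let $Z$ be a smooth projective variety with trivial canonical bundle. Let $G$ act on $Z$ through an involution $g$ which preserves the holomorphic volume form.

\begin{dfn}\label{dfn:dual}
A \emph{dual} of $(Z,g)$ is a smooth projective variety $Z'$ of the same dimension, together with an involution $g'$, for which there is a $G$-equivariant sheaf $\cP$ on $Z\times Z'$, flat over $Z'$, such that:
\begin{itemize}
\item[(a)] $\Phi_\cP\colon D(Z')\to D^G(Z)$ is an equivalence;
\item[(b)] $(1\times g')^*\cP\cong\cP\otimes\eps$ as equivariant sheaves.
\end{itemize}
Here $G$ acts on $Z\times Z'$ through the first factor only.
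\end{dfn}

Condition (b) says that the quantum symmetry is $g'$ itself, with no accompanying line bundle. The next lemma shows how to arrange this.

\begin{lem}\label{lem:criterion}
Let $Z'$ and $\cP$ be as in Definition~\ref{dfn:dual}, and assume only condition \textup{(a)}. Suppose that:
\begin{itemize}
\item[(i)] for each $y\in Z'$ there is $w\in Z'$ with $\cP_y\otimes\eps\cong\cP_w$;
\item[(ii)] there is an object $N\in D(Z)$ with $\chi(Z,N\otimes^{L}\cP_y)=1$, where we forget the equivariant structure.
\end{itemize}
Then $y\mapsto w$ is an involution $g'$ of $Z'$, and $(Z',g')$ is a dual of $(Z,g)$.
\end{lem}

\begin{proof}
Apply (B) to $\Phi_\cP^{-1}\circ(-\otimes\eps)\circ\Phi_\cP$. This shows that $g'$ is an automorphism, and $g'^2=1$ because $\eps^2$ is trivial.

The families $\cP\otimes\eps$ and $(1\times g')^*\cP$ are flat families of simple equivariant sheaves, and they are isomorphic over each point of the reduced base $Z'$. By cohomology and base change, the invariant part of their relative $\Hom$ is a line bundle $L$ on $Z'$, and evaluation gives an equivariant isomorphism
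\begin{equation}\label{eq:uptoL}
\cP\otimes\eps\otimes p^*L\cong(1\times g')^*\cP .
\end{equation}
Here $p$ and $q$ denote the projections to $Z'$ and $Z$.

By (ii) the perfect complex $Rp_*(q^*N\otimes^L\cP)$ has rank one. Let $M$ be its determinant. Forgetting the equivariant structure in \eqref{eq:uptoL} and applying the same construction to both sides, we find $M\otimes L\cong g'^*M$. Hence $\cP\otimes p^*M^{-1}$ satisfies both (a) and (b).
\end{proof}

\begin{exa}\label{exa:curve}
Let $E$ be an elliptic curve and let $g$ be translation by a point of order two. Then $D^G(E)=D(E/G)$, and tensoring with $\eps$ becomes tensoring with a line bundle of order two on $E/G$. Take $E'=\Pic^0(E/G)$, let $\cP$ be the pullback of a Poincar\'e bundle, and let $N$ be the structure sheaf of a point. By Lemma~\ref{lem:criterion}, $(E,g)$ has a dual $(E',g')$ in which $g'$ is again translation by a point of order two.
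\end{exa}

\subsection{Quotients of Products}

\begin{thm}\label{thm:product}
For $i=1,2$ let $(Z_i',g_i')$ be a dual of $(Z_i,g_i)$. Suppose that the involutions $g=g_1\times g_2$ and $g'=g_1'\times g_2'$ have no fixed points. Then
\[
X=(Z_1\times Z_2)/\langle g\rangle\qquad\text{and}\qquad X'=(Z_1'\times Z_2')/\langle g'\rangle
\]
are derived equivalent and have trivial canonical bundle.
\end{thm}

\begin{proof}
Write $Z=Z_1\times Z_2$ and $Z'=Z_1'\times Z_2'$. The canonical bundle of $X$ is trivial because $g$ preserves the volume form.

Let $\cP_i$ be the sheaf of Definition~\ref{dfn:dual}. Its equivariant structure is a lift $\gamma_i$ of $g_i\times1$ to $\cP_i$ with $\gamma_i^2=1$. Condition (b) provides a lift $u_i$ of $1\times g_i'$ with
\[
u_i\gamma_i=-\gamma_iu_i .
\]
The square $u_i^2$ is an equivariant automorphism of $\cP_i$. The members of the family are simple as equivariant sheaves and $Z_i'$ is projective, so $u_i^2$ is a scalar. We rescale $u_i$ so that $u_i^2=1$.

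On $\cP=\cP_1\boxtimes\cP_2$ the two signs cancel: the involutive lifts $\gamma_1\boxtimes\gamma_2$ and $u_1\boxtimes u_2$ commute. Thus $\cP$ descends along the \'etale cover $Z\times Z'\to X\times X'$ to a sheaf $\cQ$, flat over $X'$. If $y=(y_1,y_2)\in Z'$ has image $\bar y\in X'$ then $\cQ_{\bar y}$ is the descent of $\cP_{1,y_1}\boxtimes\cP_{2,y_2}$.

By (a) and (b) there is an isomorphism of graded representations of $G$
\[
\Ext^\bullet_{Z_i}(\cP_{i,y_i},\cP_{i,w_i})\cong
\Ext^\bullet_{Z_i'}(\cO_{y_i},\cO_{w_i})\ \oplus\ \eps\otimes\Ext^\bullet_{Z_i'}(\cO_{y_i},\cO_{g_i'w_i})
\]
where $G$ acts trivially on the two $\Ext$ groups on the right. Take the tensor product over $i=1,2$ and pass to invariants of the diagonal action. By the K\"unneth formula,
\[
\Ext^\bullet_X(\cQ_{\bar y},\cQ_{\bar w})\cong\Ext^\bullet_{Z'}(\cO_y,\cO_w)\oplus\Ext^\bullet_{Z'}(\cO_y,\cO_{g'w}).
\]
This vanishes if $\bar y\neq\bar w$. If $w=y$ then the second summand vanishes, as $g'y\neq y$, and so $\Hom(\cQ_{\bar y},\cQ_{\bar y})=\CC$. Now apply (A).
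\end{proof}

\subsection{Dual Abelian Fibrations}

We will need (C) for fibrations which have reducible fibres. The point to check is that strictly semistable sheaves can be avoided.

\begin{pro}\label{pro:abelian}
Let $X$ be a smooth projective threefold with trivial canonical bundle. Let $X\to\PP^1$ be a fibration which has a section and reduced fibres, and whose generic fibre $X_\eta$ is an abelian surface. Fix an ample line bundle $L$ on $X$. Then there are a smooth projective threefold $\hat X\to\PP^1$ and a sheaf $\cP$ on $X\times\hat X$, flat over $\hat X$, such that:
\begin{itemize}
\item[(a)] $\Phi_\cP$ is an equivalence;
\item[(b)] the generic fibre of $\hat X$ is $\Pic^0(X_\eta)$, and over the locus of smooth fibres $\cP$ parametrizes the line bundles $L|_{X_t}\otimes\xi$ with $\xi\in\Pic^0(X_t)$;
\item[(c)] the collection of sheaves $\cP_y$ is preserved by tensoring with any torsion line bundle on $X$.
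\end{itemize}
\end{pro}

\begin{proof}
Let $F$ be the class of a fibre, and let $n>0$ be the Euler characteristic of $L$ on a smooth fibre. There are finitely many pairs $(D,\lambda)$ where $D$ is a divisor with $0<D<X_t$ for some $t$, and $\lambda\in\frac1n\ZZ$ satisfies $0<\lambda<1$.

For each such pair the quadratic form $\ell\mapsto\ell^2\cdot(D-\lambda F)$ on the N\'eron--Severi group is non-zero. Indeed, its bilinear form evaluated on $D$ and an ample class $\ell$ is
\[
\ell\cdot D\cdot(D-\lambda F)=\ell\cdot D^2=-\ell\cdot D\cdot(X_t-D),
\]
which is negative because $X_t$ is reduced and connected. We can therefore choose a polarization $\ell$ with
\begin{equation}\label{eq:generic}
\ell^2\cdot D\neq\lambda\,\ell^2\cdot F\qquad\text{for all pairs $(D,\lambda)$.}
\end{equation}

The line bundles in (b) form a three-dimensional irreducible open subset of the projective relative moduli space of $\ell$-semistable sheaves. Let $\hat X$ be its closure. Every point of $\hat X$ is represented by a semistable flat limit $\mathcal F$ of these line bundles. So the support cycle of $\mathcal F$ is a fibre $X_t$, and $\chi(\mathcal F)=n$.

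Suppose that $\mathcal F$ is not stable. Then it has a subsheaf whose Hilbert polynomial is $\lambda$ times that of $\mathcal F$, where $0<\lambda<1$. Let $D$ be the support cycle of this subsheaf. The constant terms give $\lambda n\in\ZZ$, and the leading terms give $\ell^2\cdot D=\lambda\,\ell^2\cdot F$. This contradicts \eqref{eq:generic}. Hence all points of $\hat X$ are stable.

If $\sigma\subset X$ is a section then $\chi(\cO_\sigma\otimes^L\mathcal F)=\sigma\cdot F=1$, so there is a universal sheaf $\cP$ \cite[Theorem~4.6.5]{HL}. Now (C) shows that $\hat X$ is smooth and proves (a), while (b) holds by construction.

Tensoring with a torsion line bundle preserves all Hilbert polynomials, so it acts on the moduli space. It preserves the open subset above, because a torsion line bundle on an abelian surface lies in $\Pic^0$. It therefore preserves $\hat X$, which proves (c).
\end{proof}

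\section{Example: K3 Factors}\label{sec:K3}

In this section we find a dual for translation by a two-torsion section on an elliptic K3 surface. We then combine it, using Theorem~\ref{thm:product}, first with an elliptic curve and then with a Calabi--Yau threefold.

\subsection{Elliptic Surfaces With a Section of Order Two}\label{sec:surfaces}

Let $k\in\{1,2\}$. Take $a\in H^0(\PP^1,\cO(2k))$ and $b\in H^0(\PP^1,\cO(4k))$ with no common zero, and put $b'=a^2-4b$. Let $S(a,b)\to\PP^1$ be the relatively minimal elliptic surface
\[
y^2=x(x^2+ax+b).
\]
It is rational if $k=1$ and a K3 surface if $k=2$. Translation by the section $(0,0)$ is an involution $g$ of $S(a,b)$. The discriminant is $16b^2b'$, and the section $(0,0)$ passes through the node of a singular Weierstrass fibre exactly when $b=0$. Thus:
\begin{itemize}
\item Over a zero of $b$ of order $m$ the fibre has type $I_{2m}$. The involution $g$ rotates the cycle of components through $m$ steps and has no fixed points there.
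\item Over a zero of $b'$ of order $m$ the fibre has type $I_m$, and $g$ preserves each component.
\end{itemize}
In particular all fixed points of $g$ lie over zeros of $b'$.

The quotient of the generic fibre by $g$ is the generic fibre of $S(-2a,b')$, and the section $(0,0)$ of the latter generates the kernel of the dual isogeny. Since $(-2a)^2-4b'=16b$, passing to the isogenous surface exchanges the roles of $b$ and $b'$.

\subsection{The Quantum Symmetry Is a Translation}

For the rest of Section~\ref{sec:K3} we take $k=2$ and assume that $bb'$ has sixteen distinct zeros. Put $S=S(a,b)$ and $S'=S(-2a,b')$, and let $g$ and $g'$ be their translation involutions. Then $g$ is symplectic and $S'$ is the minimal resolution of $S/G$ \cite[Section~4]{vGS}. The singular fibres have type $I_1$ or $I_2$, and \emph{$G$ acts transitively on the components of every fibre of $S$}.

\begin{pro}\label{pro:K3}
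$(S',g')$ is a dual of $(S,g)$.
\end{pro}

\begin{proof}
The surface $S'$ parametrizes the $G$-clusters $Z_y\subset S$. These are the invariant subschemes for which $H^0(\cO_{Z_y})$ is the regular representation. If $y$ lies over $t\in\PP^1$ then $Z_y$ is contained in the fibre $S_t$, because every invariant function on $Z_y$ is constant.

The universal cluster defines the McKay equivalence $\Psi\colon D(S')\to D^G(S)$ \cite{BKR}. It satisfies $\Psi(\cO_y)=\cO_{Z_y}$. The universal cluster is the blow-up of $S$ at the fixed points, so $\Psi(\cO_{S'})=\cO_S$. The functor $\Psi$ is linear over $\PP^1$, and hence $\Psi(\cO_{S'_t})=\cO_{S_t}$.

We modify $\Psi$ by two spherical twists \cite{ST}. Let $f$ be the fibre class on $S'$ and let $I_y$ be the ideal sheaf of $y$. Then $T_{\cO}(\cO_y)=I_y[1]$. The cohomology of $I_y(f)$ is one-dimensional and is spanned by the equation of the fibre through $y$. Therefore
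\[
T_{\cO(-f)}(I_y)=I_y/\cO(-S'_t)=\ker\big(\cO_{S'_t}\to\cO_y\big).
\]
It follows that the equivalence $\Psi\circ T_{\cO(-f)}\circ T_\cO[-1]$ sends $\cO_y$ to the equivariant sheaf
\[
\cP_y=\ker\big(\cO_{S_t}\to\cO_{Z_y}\big).
\]
All of these objects are sheaves, so the kernel of the equivalence is an equivariant sheaf $\cP$, flat over $S'$ \cite[Lemma~3.31]{Huy}.

We now check condition (i) of Lemma~\ref{lem:criterion}. Put $C=S_t$. The involution $g$ preserves the symplectic form and acts trivially on the base, so $\omega_C\cong\cO_C$ equivariantly. In particular $G$ acts trivially on $H^0(\cO_C)$ and on $H^1(\cO_C)$. Writing $\chi_G$ for the Euler characteristic in the representation ring of $G$, we get
\[
\chi_G(\cO_C)=0,\qquad\chi_G(\cP_y\otimes\eps)=-(1+\eps)\eps=-(1+\eps).
\]
Hence $H^1(C,\cP_y\otimes\eps)^G\neq0$. By Serre duality there is a non-zero equivariant map
\[
\cP_y\otimes\eps\longrightarrow\cO_C .
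\]
This map is non-zero at the generic point of some component of $C$, and so of every component, by transitivity. Its source is torsion-free of rank one on each component. It is therefore injective, with cokernel $\cO_Z$ for some finite invariant subscheme $Z$. Since $\chi_G(\cO_Z)=1+\eps$, the subscheme $Z$ is a cluster $Z_w$. Thus $\cP_y\otimes\eps\cong\cP_w$.

Condition (ii) holds with $N$ the structure sheaf of the zero section of $S$. So $S'$, with the involution $y\mapsto w$, is a dual of $(S,g)$.

It remains to identify this involution. On a smooth fibre let $\varphi\colon S_t\to S'_t$ be the quotient map. Then $\cP_y=\varphi^*\cO(-y)$, and tensoring with $\eps$ corresponds to tensoring $\cO(-y)$ with the non-trivial line bundle in the kernel of $\varphi^*$. So $y\mapsto w$ is translation by the generator of the kernel of the dual isogeny. This is $g'$.
\end{proof}

\subsection{The Factors Are Inequivalent}

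\begin{lem}\label{lem:hodge}
For very general $(a,b)$ there is no Hodge isometry $T(S)_\QQ\cong T(S')_\QQ$.
\end{lem}

\begin{proof}
The surfaces $S$ have ten moduli, and a very general one has a transcendental lattice $T$ of rank twelve \cite[Section~4]{vGS}. Their periods therefore fill out a non-empty open subset of the period domain of $T$. A non-scalar endomorphism of $T_\QQ$ can be a Hodge endomorphism only if the period lies in one of its eigenspaces. These are countably many proper linear subspaces, and none contains an open subset of the period domain. So for very general $(a,b)$ every Hodge endomorphism of $T(S)_\QQ$ is a rational scalar.

The degree-two rational map $\varphi\colon S\dashrightarrow S'$ induces a morphism of Hodge structures $\varphi^*\colon T(S')_\QQ\to T(S)_\QQ$ which multiplies the intersection form by $2$. Suppose that $\psi\colon T(S)_\QQ\to T(S')_\QQ$ is a Hodge isometry. Then $\varphi^*\psi$ is a rational scalar whose square is $2$, which is impossible.
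\end{proof}

\subsection{The Proof of Theorem~\ref{thm:threefold}}

Derived equivalent K3 surfaces have Hodge isometric transcendental lattices \cite[Chapter~10]{Huy}, so the first assertion follows from Lemma~\ref{lem:hodge}. For the second, apply Theorem~\ref{thm:product} to the duals in Example~\ref{exa:curve} and Proposition~\ref{pro:K3}. Both diagonal involutions are free, because they act on $E$ and $E'$ by non-trivial translations. \qed

\subsection{A Free Involution With a Free Dual}

To remove the abelian factor we need a substitute for Example~\ref{exa:curve}. Gross and Popescu \cite[Section~6]{GPo} constructed a simply connected smooth projective Calabi--Yau threefold $V$ with the following properties; see also \cite{GPa,Schnell}.
\begin{itemize}
\item $h^{1,1}(V)=2$.
\item There is a fibration $V\to\PP^1$ with a section and with integral fibres. Its generic fibre $V_\eta$ is an abelian surface with a polarization $\lambda\colon V_\eta\to\Pic^0(V_\eta)$ of type $(1,8)$.
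\item The group $\Gamma=(\ZZ/8)^2$ acts freely on $V$ over $\PP^1$. On $V_\eta$ it acts as the group of translations by $\ker\lambda$.
\end{itemize}
As $\Gamma$ acts by fibrewise translations, it preserves the volume form. Choose a subgroup $H\subset\Gamma$ of index two, and let $h$ be the involution of $V/H$ given by $G=\Gamma/H$.

\begin{pro}\label{pro:V}
There is an element $h'\in\Gamma$ of order two such that $(V,h')$ is a dual of $(V/H,h)$.
\end{pro}

\begin{proof}
Put $U=V/\Gamma$. Then $D^G(V/H)=D(U)$, and tensoring with $\eps$ becomes tensoring with a line bundle $\theta$ of order two on $U$. Proposition~\ref{pro:abelian} applies to $U\to\PP^1$ and gives an equivalence $D(\hat U)\cong D(U)$. Pull its kernel back to $(V/H)\times\hat U$.

Condition (i) of Lemma~\ref{lem:criterion} follows from Proposition~\ref{pro:abelian}(c). Condition (ii) holds with $N$ the structure sheaf of a section of $V/H\to\PP^1$. We obtain a dual $(\hat U,h')$, where $h'$ acts on the generic fibre $\Pic^0(U_\eta)$ as translation by $\theta|_{U_\eta}$.

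The polarization identifies $U_\eta$ with $\Pic^0(V_\eta)$, and hence identifies $\Pic^0(U_\eta)$ with $V_\eta$. Pullback $\Pic^0(U_\eta)\to\Pic^0(V_\eta)$ then becomes the dual of $\lambda$, which is $\lambda$ itself. The line bundle $\theta|_{U_\eta}$ is non-trivial, since the double cover $V_\eta/H\to U_\eta$ is geometrically connected, and it pulls back to the trivial bundle on $V_\eta$. So it is a non-zero element of $\ker\lambda=\Gamma$.

Finally, the resulting birational map $\hat U\dashrightarrow V$ over $\PP^1$ is an isomorphism, as in \cite{Bak,Schnell}. To see this, note that it is an isomorphism in codimension one because both canonical bundles are trivial. An ample divisor on $\hat U$ corresponds to a divisor on $V$ which is ample on $V_\eta$. As $h^{1,1}(V)=2$, that divisor is numerically a positive multiple of an ample class plus a multiple of the fibre class, so it is relatively ample. Both varieties are therefore the relative $\operatorname{Proj}$ of the same sheaf of algebras on $\PP^1$.
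\end{proof}

\subsection{The Proof of Theorem~\ref{thm:fivefold}}

The involutions $h$ and $h'$ are free. By Theorem~\ref{thm:product} and Propositions~\ref{pro:K3} and~\ref{pro:V}, the fivefolds
\[
X=\big((V/H)\times S\big)/\langle h\times g\rangle\qquad\text{and}\qquad X'=(V\times S')/\langle h'\times g'\rangle
\]
are derived equivalent and have trivial canonical bundle. Their universal covers are $V\times S$ and $V\times S'$, and their fundamental groups are $(\ZZ/8)^2$ and $\ZZ/2$. \qed

\section{Example: Calabi--Yau Factors}\label{sec:CY}

We now replace the product by a fibre product over $\PP^1$ of two rational elliptic surfaces. As before we pass to the isogenous surface in each factor, but this time we obtain the equivalence from Proposition~\ref{pro:abelian}. The Hodge numbers change because a fibre of type $I_2\times I_6$ becomes a fibre of type $I_4\times I_3$.

\subsection{The Two Threefolds}

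In the notation of Section~\ref{sec:surfaces}, with $k=1$ and an affine coordinate $t$, take
\begin{align*}
a_1&=2, & b_1&=t^4-t^2+1, & b_1'&=4t^2(1-t^2),\\
a_2&=2, & b_2&=t^3(t-3), & b_2'&=4\big(1-t^3(t-3)\big).
\end{align*}
All four polynomials $b_i$, $b_i'$ have degree four, so none vanishes at infinity. Their zeros other than $t=0$ are simple. Those of $b_1b_1'$ lie on the unit circle, where $b_2b_2'$ does not vanish because $|t^3(t-3)|\geq2$.

Put $S_i=S(a_i,b_i)$ and $S_i'=S(-2a_i,b_i')$, with involutions $g_i$ and $g_i'$. The surfaces $S_1$ and $S_2$ both have a singular fibre only at $t=0$, where the types are $I_2$ and $I_6$. The same holds for $S_1'$ and $S_2'$, with types $I_4$ and $I_3$. The fibre products
\[
W_0=S_1\times_{\PP^1}S_2\qquad\text{and}\qquad W_0'=S_1'\times_{\PP^1}S_2'
\]
have trivial dualizing sheaves. Each is smooth apart from twelve ordinary double points, located at the pairs of nodes over $t=0$ \cite{Schoen}.

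The involution $g_1\times g_2$ acts freely on $W_0$, since $b_1'$ and $b_2'$ have no common zero. Likewise $g_1'\times g_2'$ acts freely on $W_0'$, since $b_1$ and $b_2$ have no common zero. Both involutions preserve the volume forms. Let $X_0$ and $X_0'$ be the quotients.

Over $t=0$, each component of the fibre of $W_0$ or $W_0'$ is a copy of $\PP^1\times\PP^1$. It is disjoint from its image under the involution, because $g_2$ rotates $I_6$ through three steps and $g_1'$ rotates $I_4$ through two. So the components of the fibres of $X_0$ and $X_0'$ over $t=0$ are smooth surfaces. Blowing up a smooth surface through an ordinary double point gives a small resolution of that point, and changes nothing on the smooth locus. By blowing up components one at a time we obtain \emph{projective} small resolutions
\[
X\to X_0\qquad\text{and}\qquad X'\to X_0'.
\]
These threefolds have trivial canonical bundle. Their \'etale double covers $W=W_0\times_{X_0}X$ and $W'=W_0'\times_{X_0'}X'$ are projective small resolutions of $W_0$ and $W_0'$.

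\subsection{The Threefolds Are Derived Equivalent}

\begin{pro}\label{pro:CYequiv}
$D(X)\cong D(X')$.
\end{pro}

\begin{proof}
Let $E_i$ and $E_i'$ be the generic fibres of $S_i$ and $S_i'$, with their points $\tau_i$ and $\tau_i'$ of order two. Consider the product isogeny and its dual,
\[
\varphi\colon E_1\times E_2\to E_1'\times E_2'\qquad\text{and}\qquad\hat\varphi\colon E_1'\times E_2'\to E_1\times E_2 .
\]
The first factors through $X_\eta=(E_1\times E_2)/\langle(\tau_1,\tau_2)\rangle$. Hence $\Pic^0(X_\eta)$ is the quotient of $E_1'\times E_2'$ by the annihilator of $(\tau_1,\tau_2)$ under the perfect pairing $\ker\varphi\times\ker\hat\varphi\to\{\pm1\}$. This pairing is the product of the pairings on the two factors, so the annihilator is generated by $(\tau_1',\tau_2')$. Thus $\Pic^0(X_\eta)\cong X'_\eta$.

The fibration $X\to\PP^1$ has reduced fibres, and the zero sections of $S_1$ and $S_2$ give it a section. Proposition~\ref{pro:abelian} provides a Fourier--Mukai partner $\hat X$ of $X$, and we have just seen that $\hat X$ is birational to $X'$. The result follows from (D).
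\end{proof}

\subsection{The Hodge Numbers of the Covers}

The following calculation is of the kind made by Schoen \cite{Schoen}.

\begin{lem}\label{lem:covers}
The threefolds $W$ and $W'$ are simply connected. Their Hodge numbers $(h^{1,1},h^{2,1})$ are $(24,12)$ and $(25,13)$ respectively.
\end{lem}

\begin{proof}
We argue for $W$; the same reasoning applies to $W'$.

The fibration has a section, so $\pi_1(W)$ is generated by loops in a smooth fibre. That fibre is a product of two elliptic curves. The zero sections avoid the nodes, so they embed $S_1$ and $S_2$ in $W$, and the two curves lie in these simply connected surfaces. Thus $\pi_1(W)=1$. In particular $H^1(\cO_W)=0$, and $H^2(\cO_W)=0$ by Serre duality, so $h^{1,1}(W)=\rk\Pic(W)$.

Let $m_t$ and $n_t$ be the numbers of components of the fibres of $S_1$ and $S_2$ over $t$. The fibre of $W$ has $m_tn_t$ components. The curves $E_1$ and $E_2$ have different places of bad reduction, so they are not isogenous, and $\Pic(E_1\times E_2)=\Pic(E_1)\oplus\Pic(E_2)$. Counting vertical divisors gives
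\begin{align*}
10=\rk\Pic(S_1)&=1+\textstyle\sum_t(m_t-1)+\rk\Pic(E_1),\\
10=\rk\Pic(S_2)&=1+\textstyle\sum_t(n_t-1)+\rk\Pic(E_2),\\
\rk\Pic(W)&=1+\textstyle\sum_t(m_tn_t-1)+\rk\Pic(E_1)+\rk\Pic(E_2).
\end{align*}
Hence
\[
h^{1,1}(W)=19+\sum_t(m_t-1)(n_t-1).
\]
Only $t=0$ contributes to the sum. We obtain $19+1\cdot5=24$ for $W$, and $19+3\cdot2=25$ for $W'$.

Every fibre of $W_0$ with $t\neq0$ has an elliptic curve as a factor, so it has Euler number zero. The fibre over $t=0$ has Euler number $12$, and resolving the twelve double points adds a further $12$. So $2(h^{1,1}-h^{2,1})=24$ for both $W$ and $W'$, which gives $h^{2,1}$.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:CY}}

The threefolds $X$ and $X'$ are derived equivalent by Proposition~\ref{pro:CYequiv}. By Lemma~\ref{lem:covers} both have fundamental group $\ZZ/2$, and their universal covers $W$ and $W'$ have the stated Hodge numbers. The sum $\sum_{p-q=1}h^{p,q}$ is a derived invariant \cite[Proposition~5.39]{Huy}. It equals $12$ for $W$ and $13$ for $W'$, so the covers are not derived equivalent. \qed

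\section{A Weaker Conjecture}\label{sec:conj}

\subsection{What Is Preserved}

The K3 surfaces $S$ and $S'$ have isomorphic rational Hodge structures, and it is only the intersection form that is rescaled. In the setting of Theorem~\ref{thm:threefold} the Hodge structure is always preserved.

\begin{pro}
Let $X$ and $X'$ be derived equivalent projective threefolds with trivial canonical bundle and $b_1>0$. If they have K3 factors $S$ and $S'$, then $T(S)_\QQ$ and $T(S')_\QQ$ are isomorphic as Hodge structures.
\end{pro}

\begin{proof}
Write $X=(E\times S)/\Gamma$, where $E$ is an elliptic curve and $\Gamma$ is a finite group acting freely. The action is a product of actions on the two factors. Since $b_1(X)>0$, the group acts on $E$ by translations. Since $\omega_X$ is trivial, it then acts symplectically on $S$, and hence trivially on $T(S)$.

The weight-zero Hodge structure $\bigoplus_iH^{2i}(X;\QQ)(i)$ is therefore the sum of two copies of $T(S)_\QQ(1)$ and some copies of $\QQ$. This Hodge structure is a derived invariant \cite[Propositions~5.33 and~5.39]{Huy}. As $T(S)_\QQ$ and $T(S')_\QQ$ are irreducible, they are isomorphic.
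\end{proof}

Together with our examples, this suggests the following replacement for the question of Huybrechts and Nieper-Wi{\ss}kirchen. We do not prove it.

\begin{conj}\label{conj}
Let $X$ and $X'$ be derived equivalent projective manifolds with $c_1=0$. Then there is a bijection between their simply connected Beauville--Bogomolov factors which preserves dimension and type (symplectic or Calabi--Yau). For corresponding symplectic factors there is a Hodge isomorphism between the rational transcendental lattices which preserves the Beauville--Bogomolov form up to a scalar.
\end{conj}

Theorems~\ref{thm:threefold} and~\ref{thm:fivefold} show that the scalar cannot be dropped. Theorem~\ref{thm:CY} shows that corresponding Calabi--Yau factors need not have the same Hodge numbers, even when the fundamental groups agree.

\subsection{Further Questions}

In each of our examples, a factor of $X'$ is birational to a finite quotient of the corresponding factor of $X$. One can ask whether factors of Fourier--Mukai partners are always linked by a chain of passages to equivariant categories for finite groups. It would also be interesting to know which finite group actions on irreducible symplectic varieties of higher dimension have duals, in the sense of the evident extension of Definition~\ref{dfn:dual}.

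\end{document}
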